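\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[$L^p$ estimates for the lattice point discrepancy]{A short proof of the $L^{p}$ estimates\\ for the lattice point discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Colzani, Gariboldi and Gigante for
\[
\left\{\int_{\mathbb R}\int_{\mathbb T^d}\Big|\sum_{k\in\mathbb Z^d}\chi_{r\Omega-x}(k)-r^d|\Omega|\Big|^p\,dx\,d\mu(r-R)\right\}^{1/p},
\]
where $\Omega\subset\mathbb R^d$ is a smooth convex body with positive curvature and $\widehat\mu$ has decay of order $\beta$. A single argument, valid in all dimensions, gives the bound $CR^{(d-1)/2}$ in the range $p<2(d+\min\{\beta,1\})/(d-1)$, which contains theirs, with a logarithmic loss at the endpoint.
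\end{abstract}

\maketitle

\section{Introduction}

When a bounded domain $\Omega$ in $\mathbb R^d$ is dilated and translated, the number of integer points that it contains differs from its volume by the discrepancy
\[
\mathcal D(\Omega,r,x)=\sum_{k\in\mathbb Z^d}\chi_{r\Omega-x}(k)-r^d|\Omega|.
\]
The growth of this quantity for large $r$ has been studied since Gauss; see the book \cite{Kratzel} and the recent survey \cite{Schlie}. For ovals, the Fourier series method of D.~G.~Kendall \cite{Kendall} shows that $r^{-(d-1)/2}\mathcal D(\Omega,r,x)$ is bounded in mean square over the translations. L.~Colzani, B.~Gariboldi and G.~Gigante \cite{CGG} estimated its higher moments after a further average over the dilations. Here we give a shorter proof of their theorems, which also improves them.

The hypotheses are those of \cite{CGG}. We fix $d\ge2$ and a convex body $\Omega$ with the origin in its interior, whose boundary is smooth and has positive Gaussian curvature everywhere. We also fix a finite positive Borel measure $\mu$ on an interval $[0,L]$ such that, for some $\beta\ge0$,
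\[
|\widehat\mu(\xi)|=\left|\int_{\mathbb R}\exp(-2\pi i\xi t)\,d\mu(t)\right|\le C(1+|\xi|)^{-\beta}.
\]
For $p\ge1$ and $R\ge2$ put
\[
I(d,\Omega,\mu,p,R)=\left\{\int_{\mathbb R}\int_{\mathbb T^d}\big|r^{-(d-1)/2}\mathcal D(\Omega,r,x)\big|^p\,dx\,d\mu(r-R)\right\}^{1/p},
\]
where $d\mu(r-R)$ is the image of $\mu$ under $t\mapsto R+t$. Finally, put
\[
\alpha=\min\{\beta,1\},\qquad P=\frac{2(d+\alpha)}{d-1},
\]
so that $2<P\le6$. Constants $C$ may depend on $\Omega$, $\mu$, $\beta$ and the exponents, but never on $R$ or on the dyadic scales introduced below.

\begin{theorem}\label{main}
For every $R\ge2$,
\[
I(d,\Omega,\mu,p,R)\le
\begin{cases}
C&\text{if }p<P,\\
C\log^{1/p}(R)&\text{if }p=P\text{ and }\beta\ne1,\\
C\log^{2/p}(R)&\text{if }p=P\text{ and }\beta=1.
\end{cases}
\]
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.3 of \cite{CGG}, endpoints included. We collect them in one statement.

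\begin{corollary}\label{old}
In each of the following cases, $I(d,\Omega,\mu,p,R)\le C$ for $p<p_0$, and $I(d,\Omega,\mu,p_0,R)\le C\log^{\gamma}(R)$.
\[
\begin{array}{l|l|l}
\text{case}&p_0&\gamma\\ \hline
d=2,\ \beta\le2/5&4+2\beta&1/p_0,\text{ plus }1/12\text{ if }\beta=2/5\\
d=2,\ 2/5<\beta<1/2&4+10\beta/(3+5\beta)&1/p_0\\
d=2,\ \beta\ge1/2&4+10/11&1/p_0,\text{ plus }1/9\text{ if }\beta=1/2\\ \hline
d\ge3,\ \beta<1&2(d-\beta)/(d-\beta-1)&1/p_0\\
d=3,\ \beta\ge1&4&3/4\text{ if }\beta=1,\ \ 1/2\text{ if }\beta>1\\
d\ge4,\ \beta\ge1&2(d-1)/(d-2)&1/2\text{ if }\beta=1,\ \ 1/p_0\text{ if }\beta>1\\ \hline
\text{ellipse},\ \beta<1&4+2\beta&1/p_0,\text{ plus }1/12\text{ if }\beta=2/5\\
\text{ellipse},\ \beta\ge1&6&5/6\text{ if }\beta=1,\ \ 2/3\text{ if }\beta>1
\end{array}
\]
\end{corollary}

For a Dirac mass one has $\beta=0$ and $P=2d/(d-1)$. In this case Theorem \ref{main} is due to M.~Huxley \cite{Huxley} in the plane, and to L.~Brandolini, L.~Colzani, G.~Gigante and G.~Travaglini \cite{BCGT} in all dimensions. At the other extreme, Lebesgue measure on $[0,1]$ can be replaced, as in \cite{CGG}, by a measure with smooth density. The case $\beta>1$ then gives the following.

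\begin{corollary}
For every $R\ge2$,
\[
\int_R^{R+1}\!\!\int_{\mathbb T^d}\big|r^{-(d-1)/2}\mathcal D(\Omega,r,x)\big|^p\,dx\,dr\le
\begin{cases}
C&\text{if }p<2(d+1)/(d-1),\\
C\log(R)&\text{if }p=2(d+1)/(d-1).
\end{cases}
\]
\end{corollary}

In particular, the range $p<6$, obtained in \cite{CGG} for ellipses, holds for every smooth planar convex body with positive curvature.

The proof in \cite{CGG} expands the fourth and sixth powers of a mollified discrepancy. It then estimates the resulting multiple integrals case by case, with a separate computation for ellipses, and interpolates. We do not expand these powers. We regard $r$ as time, so that the main term of the discrepancy is a wave on the torus. The part of this wave with frequencies of size $N$ has $L^2$ norm $O(N^{-1/2})$, and $P$ is the exponent at which a Strichartz estimate loses exactly $N^{1/2}$. The logarithm comes from adding $O(\log R)$ such parts.

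The tools are known; what we add is their application to this problem. The duality argument in Lemma \ref{shell} goes back to P.~Tomas \cite{Tomas} and R.~Strichartz \cite{Strichartz}, and we follow the mixed norm form in \cite{GV,KT}. Euclidean Strichartz estimates with a fractal set or measure of times are proved by J.~B.~Lee, S.~Lee and L.~Roncal \cite[Theorem 1.3 and Remark 2.2]{LLR}, of which Lemma \ref{shell} is a periodic analogue; see also \cite{CHL}. Adding dyadic pieces by H\"older's inequality with two different pairs of exponents, as in Lemma \ref{sum}, is familiar from refined Strichartz inequalities; see \cite{KV}. The Hausdorff--Young inequality and the trivial bound $|\mathcal D|\le Cr^d$ were already used for the discrepancy in \cite{BCGT}. We quote none of these estimates for waves or for the discrepancy. The proof assumes only two classical stationary phase results, stated below, and textbook inequalities.

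\section{Preliminary lemmas}

Write $e(t)=\exp(2\pi it)$, and let $g(\xi)=\sup_{y\in\Omega}\xi\cdot y$ be the support function of $\Omega$. It is homogeneous of degree one and smooth away from the origin. On the unit sphere $\nabla g$ is the inverse of the Gauss map of $\partial\Omega$, and this is a diffeomorphism because the curvature is positive. Hence the Hessian of $g$ has rank $d-1$ at every $\xi\ne0$.

By the formula of Hlawka and Herz \cite{Hlawka,Herz}, for $|\xi|\ge1$,
\begin{equation}\label{herz}
\widehat\chi_\Omega(\xi)=|\xi|^{-(d+1)/2}\left\{a(\xi)e(-g(\xi))+\overline{a(-\xi)}e(g(-\xi))\right\}+O\big(|\xi|^{-(d+3)/2}\big).
\end{equation}
Here $a(\xi)=(2\pi)^{-1}e((d+1)/8)\kappa(\xi)^{-1/2}$, and $\kappa(\xi)$ is the Gaussian curvature at the point of $\partial\Omega$ with outer normal $\xi/|\xi|$. Thus $a$ is bounded and homogeneous of degree zero. For $j=0,1,2,\dots$ define
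\[
W_j(r,x)=\sum_{\substack{n\in\mathbb Z^d\\2^j\le|n|<2^{j+1}}}a(n)|n|^{-(d+1)/2}e(n\cdot x-rg(n)).
\]
The squares of the moduli of the coefficients of $W_j$ add up to at most $C2^{-j}$.

\begin{lemma}\label{expansion}
For every $r\ge1$ one has, with convergence in $L^2(\mathbb T^d)$,
\[
r^{-(d-1)/2}\mathcal D(\Omega,r,x)=2\operatorname{Re}\sum_{j=0}^{+\infty}W_j(r,x)+\mathcal R(r,x),\qquad\|\mathcal R(r,\cdot)\|_{L^P(\mathbb T^d)}\le C.
\]
\end{lemma}

\begin{proof}
The discrepancy has mean zero in $x$, and its Fourier coefficient at $n\ne0$ is $r^d\widehat\chi_\Omega(rn)$. By \eqref{herz}, the coefficients of $\mathcal R(r,\cdot)$ are $O(|n|^{-(d+3)/2})$. Since $P\le2(d+1)/(d-1)$, the conjugate exponent satisfies $P'(d+3)/2\ge d+1$. So these coefficients are bounded in $\ell^{P'}$, and the Hausdorff--Young inequality applies.
\end{proof}

Fix a smooth function $0\le\psi\le1$ with compact support in $\mathbb R^d\setminus\{0\}$, equal to $1$ on $\{1\le|\xi|\le2\}$. The next lemma is the usual decay estimate for waves.

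\begin{lemma}\label{kernel}
For $N\ge1$ let $K_N(t,x)=\sum_{n\in\mathbb Z^d}\psi(n/N)e(n\cdot x-tg(n))$. If $|t|\le L$, then
\[
|K_N(t,x)|\le CN^d(1+N|t|)^{-(d-1)/2}.
\]
\end{lemma}

\begin{proof}
Poisson summation gives
\[
K_N(t,x)=N^d\sum_{k\in\mathbb Z^d}V(Nt,N(x+k)),\qquad V(\tau,y)=\int_{\mathbb R^d}\psi(\xi)e(y\cdot\xi-\tau g(\xi))\,d\xi.
\]
Littman's stationary phase estimate (\cite{Littman}, \cite[Chapter VIII]{Stein}) says that an integral of this form is $O((1+|\tau|)^{-m/2})$, uniformly in $y$, if the Hessian of $g$ has rank at least $m$ on the support of $\psi$. Let $B=\sup|\nabla g|$, and apply this with $m=d-1$ to the boundedly many terms with $|x+k|\le1+2BL$. In the other terms $|y|\ge2B|\tau|$, so the gradient of the phase has length at least $|y|/2$, and integration by parts gives $|V(\tau,y)|\le C|y|^{-d-1}$. These terms contribute $O(1)$ to $K_N$, which suffices because $|t|\le L$.
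\end{proof}

We may assume that $\mu$ is a probability measure. Its quantile function
\[
\rho(u)=\inf\{t:\mu([0,t])\ge u\},\qquad0<u<1,
\]
is nondecreasing, takes values in $[0,L]$, and carries Lebesgue measure on $(0,1)$ to $\mu$. The decay of $\widehat\mu$ will be used only in the following lemma.

\begin{lemma}\label{measure}
Let $A_j=1$ if $\beta\ne1$, and $A_j=j+1$ if $\beta=1$. Then, for $u,v\in(0,1)$ and $j\ge0$,
\[
|u-v|\le CA_j\big(2^{-j}+|\rho(u)-\rho(v)|\big)^{\alpha}.
\]
\end{lemma}

\begin{proof}
Let $v<u$ and $h=2^{-j}+\rho(u)-\rho(v)$. Then $\rho$ maps $[v,u]$ into $[\rho(v),\rho(v)+h]$. The function $\varphi(t)=t^{-2}\sin^2(\pi t/2)$ is nonnegative, it is at least $1$ on $[0,1]$, and its Fourier transform is bounded and supported in $[-1,1]$. Therefore
\[
u-v\le\mu\big([\rho(v),\rho(v)+h]\big)\le\int_{\mathbb R}\varphi\Big(\frac{t-\rho(v)}h\Big)d\mu(t)\le Ch\int_0^{1/h}(1+\xi)^{-\beta}d\xi.
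\]
The last expression is at most $Ch^\beta$ if $\beta<1$, at most $Ch\log(1+2^j)$ if $\beta=1$, and at most $Ch$ if $\beta>1$.
\end{proof}

\section{The case of one dyadic shell of frequencies}

From now on we work on $(0,1)\times\mathbb T^d$ with Lebesgue measure, denote its $L^p$ norm by $\|\cdot\|_p$, and set
\[
G_j(u,x)=W_j(R+\rho(u),x).
\]
We need a family of mixed norms passing through $\|\cdot\|_P$. Let $s_0=\min\{P/2,P/(P-2)\}$, and note that $s_0>1$. For $0<s<s_0$ define
\begin{equation}\label{exponents}
\frac1{p_s}=\frac12-s\,\frac{P-2}{2P},\qquad\frac1{q_s}=\frac sP,\qquad
\|f\|_{(s)}=\left\{\int_0^1\|f(u,\cdot)\|_{L^{p_s}(\mathbb T^d)}^{q_s}du\right\}^{1/q_s}.
\end{equation}
Both $p_s$ and $q_s$ lie in $(2,+\infty)$, and $p_1=q_1=P$.

\begin{lemma}\label{shell}
If $0<s<s_0$, then $\|G_j\|_{(s)}\le CA_j^{s/P}\,2^{(s-1)j/2}$.
\end{lemma}

\begin{proof}
Write $N=2^j$, $p=p_s$ and $q=q_s$. Fix $u\ne v$ and put $t=\rho(u)-\rho(v)$. The number $\sigma=2/(P-2)=(d-1)/(1+\alpha)$ satisfies $\alpha\sigma\le(d-1)/2$ and $d-\alpha\sigma=P/(P-2)$. Hence Lemmas \ref{kernel} and \ref{measure} give
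\[
|K_N(t,x)|\le CN^{d-\alpha\sigma}\big(N^{-1}+|t|\big)^{-\alpha\sigma}\le CN^{P/(P-2)}\Big(\frac{A_j}{|u-v|}\Big)^{2/(P-2)}.
\]
This bounds the norm of convolution with $K_N(t,\cdot)$ from $L^1(\mathbb T^d)$ to $L^\infty(\mathbb T^d)$. On $L^2(\mathbb T^d)$ its norm is at most $1$. Since $1-2/p=s(P-2)/P$, the Riesz--Thorin theorem yields
\begin{equation}\label{decay}
\|K_N(t,\cdot)*w\|_{L^p(\mathbb T^d)}\le CN^s\Big(\frac{A_j}{|u-v|}\Big)^{2/q}\|w\|_{L^{p'}(\mathbb T^d)}.
\end{equation}

We now argue by duality. Let $f(u,x)$ be such that $\Phi(u)=\|f(u,\cdot)\|_{L^{p'}(\mathbb T^d)}$ has norm $1$ in $L^{q'}(0,1)$, and put
\[
b_n=\int_0^1\!\int_{\mathbb T^d}f(u,x)\,e(-n\cdot x+\rho(u)g(n))\,dx\,du.
\]
The parameter $R$ enters $G_j$ only through the unimodular factors $e(-Rg(n))$. So the Cauchy--Schwarz inequality in $n$, followed by \eqref{decay}, gives
\begin{align*}
\left|\int_0^1\!\int_{\mathbb T^d}G_j\overline f\,dx\,du\right|^2
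&\le CN^{-1}\sum_{n\in\mathbb Z^d}\psi(n/N)|b_n|^2\\
&=CN^{-1}\int_0^1\!\!\int_0^1\big\langle K_N(\rho(u)-\rho(v),\cdot)*f(v,\cdot),\,f(u,\cdot)\big\rangle\,du\,dv\\
&\le CN^{s-1}A_j^{2/q}\int_0^1\!\!\int_0^1\frac{\Phi(u)\Phi(v)}{|u-v|^{2/q}}\,du\,dv,
\end{align*}
where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb T^d)$. Since $2<q<+\infty$, the Hardy--Littlewood--Sobolev inequality on the line \cite[Theorem 4.3]{LL} bounds the last integral by $C\|\Phi\|_{L^{q'}}^2=C$. Take square roots and the supremum over $f$.
\end{proof}

\section{The case of the full discrepancy}

It remains to add the shells. Let $S_J=|G_0|+\dots+|G_J|$ and $S_{-1}=0$.

\begin{lemma}\label{sum}
For every $J\ge0$,
\[
\|S_J\|_p^p\le
\begin{cases}
C&\text{if }2<p<P,\\
C(J+1)A_J&\text{if }p=P.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $2<p<P$, then $p=p_s$ for some $0<s<1$, and $q_s>p$. Hence $\|G_j\|_p\le\|G_j\|_{(s)}$, and the bounds in Lemma \ref{shell} are summable in $j$.

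Let $p=P$. Choose $\varepsilon>0$ so small that $s_+=1+\varepsilon$ and $s_-=1-(P-1)\varepsilon$ lie in $(0,s_0)$. Lemma \ref{shell} and the triangle inequality give
\[
\|G_j\|_{(s_-)}\le CA_j^{s_-/P}2^{-(P-1)\varepsilon j/2},\qquad\|S_j\|_{(s_+)}\le CA_j^{s_+/P}2^{\varepsilon j/2}.
\]
Since $s_-+(P-1)s_+=P$, it follows from \eqref{exponents} that
\[
\frac1{p_{s_-}}+\frac{P-1}{p_{s_+}}=\frac1{q_{s_-}}+\frac{P-1}{q_{s_+}}=1.
\]
By the mean value theorem, $S_j^P-S_{j-1}^P\le P|G_j|S_j^{P-1}$. Integrating, and using H\"older's inequality first in $x$ and then in $u$, we get
\[
\|S_j\|_P^P-\|S_{j-1}\|_P^P\le P\,\|G_j\|_{(s_-)}\|S_j\|_{(s_+)}^{P-1}\le CA_j.
\]
Now sum over $0\le j\le J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By H\"older's inequality we may assume $2<p\le P$. Let $F(u,x)=r^{-(d-1)/2}\mathcal D(\Omega,r,x)$ with $r=R+\rho(u)$, so that $I(d,\Omega,\mu,p,R)=\|F\|_p$. Trivially $|F|\le CR^d$. Let $H=2\operatorname{Re}\sum_{j>J}G_j$. By Parseval's identity and Lemma \ref{expansion},
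\[
\|H\|_2^2\le C2^{-J},\qquad\|F-H\|_p\le2\|S_J\|_p+C.
\]
At each point either $|F|\le2|F-H|$ or $|F|\le2|H|$, and so
\[
|F|^p\le2^p|F-H|^p+4|F|^{p-2}|H|^2.
\]
Since $p-2\le4$, integration gives
\[
\|F\|_p^p\le C\big(1+\|S_J\|_p^p+R^{4d}2^{-J}\big).
\]
Take $J=\lceil4d\log_2R\rceil$ and apply Lemma \ref{sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{old}]
In every case $p_0\le P$. Indeed, for $d=2$ one has $P=4+2\alpha$, while $10\beta/(3+5\beta)<2\beta$ if $\beta>2/5$, and $4+10/11<5\le P$ if $\beta\ge1/2$. For $d\ge3$ one has $p_0=2(d-\alpha)/(d-\alpha-1)$, and
\[
P-p_0=\frac{2\alpha(d-2-\alpha)}{(d-1)(d-1-\alpha)}\ge0.
\]
If $p_0<P$, the theorem gives a uniform bound even at $p_0$. If $p_0=P$ and $\beta\ne1$, it suffices to note that $\gamma\ge1/p_0$ throughout the table. Finally, $p_0=P$ and $\beta=1$ occur together only for $d=3$ and for the ellipse. There the theorem gives the powers $1/2$ and $1/3$ of the logarithm, which are smaller than $3/4$ and $5/6$.
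\end{proof}

\end{document}
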